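\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ale}{\lessapprox}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\iip}[2]{(\!( #1,#2)\!)}
\renewcommand{\thepart}{\Roman{part}}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Ass}{Assumption}
\theoremstyle{definition}
\newtheorem{Rk}[Thm]{Remark}

\begin{document}

\title{Hypocoercivity by propagation of smallness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Main Theorem of Villani's memoir
\emph{Hypocoercivity}, on the $O(t^{-\infty})$ convergence of smooth solutions
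of degenerate dissipative nonlinear equations. The auxiliary Lyapunov
functional is replaced by the comparison of a time derivative with a difference
quotient. The same point of view gives a short proof of the principal linear
theorem of the memoir, on operators $A^*A+B$ with any number of commutators.
\end{abstract}

\maketitle

\section*{Introduction}

The entropy production of a kinetic or fluid equation often vanishes on many
states which are not equilibria. To obtain a rate of convergence, one must show
that a solution cannot linger near these states. Villani's memoir~\cite{V}
does so in an abstract setting. The result called the Main Theorem there
(Sections~14 and~15) concerns nonlinear equations, and applies to the Boltzmann
and compressible Navier--Stokes equations. Its linear companion
\cite[Theorem~24]{V} concerns operators $A^*A+B$. This note proves both, in
full generality and with computable constants.

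Earlier arguments fall into three groups.
\smallskip

-- \textbf{Systems of differential inequalities.} Desvillettes and
Villani~\cite{DV1,DV2} couple the entropy inequality with second-order
differential inequalities for the distances from the solution to several
families of local equilibria. This is the closest ancestor of our nonlinear
proof. We owe to it the idea of following these distances one after the other
over an interval of time.
\smallskip

-- \textbf{Corrected Lyapunov functionals.} The delicate analysis of that system
is avoided in~\cite{V} by adding mixed terms to the entropy, with a hierarchy
of small coefficients. In the nonlinear case the coefficients depend on the
size of the entropy, and must be chosen again each time it is halved. Corrected
functionals also underlie the $L^2$ method of Dolbeault, Mouhot and
Schmeiser~\cite{DMS}, the $\Gamma$ calculus of Baudoin~\cite{Bau} and
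Monmarch\'e~\cite{Mon}, and recent nonlinear work such as~\cite{CKS}.
\smallskip

-- \textbf{Time-integrated dissipation.} One may instead bound from below the
entropy lost during a fixed time. This is classical for damped
waves~\cite{Har}, and was developed for linear kinetic and abstract equations
in~\cite{Tran,AAMN,DHHM,RG}, among others. Lee~\cite{Lee} has recently treated
the nonlinear Boltzmann and BGK equations on the torus in this way, by Fourier
analysis of free transport.
\smallskip

These later works have structural hypotheses of their own. For the two abstract
theorems in their full generality, we know of no earlier proofs simpler than
those of~\cite{V}.

Our arguments belong to the third group. They rest on one observation: the
hypotheses of~\cite{V} arrange the relevant quantities in a finite chain, along
which \textbf{smallness in time average passes from each link to the next}.
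The first link is the dissipation. The last is the whole distance to
equilibrium, which cannot be small compared with itself. Since smallness is
measured relative to that distance, one can afford to lose a square root, or
any other fixed power, at every link. Crude estimates therefore suffice.

The note has two independent parts.
\smallskip

Part~I proves the Main Theorem. It needs no auxiliary functional, no choice of
coefficients, no system of differential inequalities and no Hilbert structure.
\smallskip

Part~II proves the $A^*A+B$ theorem. The quadratic forms and their time
derivatives are those of~\cite{V}. The thirteen families of error terms, and
the constraints they impose on the coefficients, are replaced by one inequality,
$x_n^2\leq\Gamma x_{n-1}x_M$.
\smallskip

No result from the works above is used in the proofs.

\part{Fully nonlinear equations}

\section{Main abstract theorem}

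\subsection{Assumptions and main result}

The assumptions are numbered as in \cite[Section~14]{V}. We write
$\Phi'_g\cdot h$ for the derivative of a map $\Phi$ at $g$ in the direction $h$.

\begin{Ass}[scale of spaces]\label{a1}
The $(X^s,\|\cdot\|_s)$, $s\geq0$, are Banach spaces, and $X^{s'}$ embeds
continuously in $X^s$ when $s'\geq s$. If $s=(1-\theta)s_0+\theta s_1$ with
$0\leq\theta\leq1$, then
$\|g\|_s\leq C(s_0,s_1,\theta)\|g\|_{s_0}^{1-\theta}\|g\|_{s_1}^{\theta}$.
We set $\|\cdot\|=\|\cdot\|_0$.
\end{Ass}

\begin{Ass}[workspaces]\label{a2}
Two sets $X\subset Y\subset\bigcap_sX^s$ are given, with $Y$ convex and bounded
in each $X^s$.
\end{Ass}

\begin{Ass}[solution]\label{a3}
For each $s$, the curve $f:\R_+\to X$ is continuous in $X^s$, and $C^1$ in $X^s$
for $t>0$.
\end{Ass}

\begin{Ass}[equation]\label{a4}
One has $\partial_tf+Bf=\cC f$, where $B$ and $\cC$ map $Y$ into a bounded
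subset of each $X^s$. For each $s$ there is $s'$ such that $B'_g:X^{s'}\to X^s$
is bounded uniformly in $g\in Y$. For some $s$, the map $\cC$ is Lipschitz from
$(Y,\|\cdot\|_s)$ to $X^0$.
\end{Ass}

\begin{Ass}[stationary state]\label{a5}
A point $f_\infty\in X$ is given, at which $B$ and $\cC$ vanish.
\end{Ass}

\begin{Ass}[projections]\label{a6}
Maps $\Pi_1,\dots,\Pi_J$ are given on $Y$, with $\Pi_j(X)\subset Y$,
$\cC\circ\Pi_j=0$ and $\Pi_J\equiv f_\infty$. For each $s$ there is $s'$ such
that the first and second derivatives of the $\Pi_j$ are bounded from $X^{s'}$
to $X^s$, uniformly on $Y$.
\end{Ass}

\begin{Ass}[Lyapunov functional]\label{a7}
The functional $\cE:Y\to\R$ is $C^1$ for one of the norms $\|\cdot\|_s$. For
each $\varepsilon\in(0,1)$ there are $K_\varepsilon,C_\varepsilon>0$ such that,
for $g\in Y$,
\begin{gather*}
\cE(g)-\cE(\Pi_1g)\geq K_\varepsilon\|g-\Pi_1g\|^{2+\varepsilon},\\
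K_\varepsilon\|\Pi_1g-f_\infty\|^{2+\varepsilon}\leq\cE(\Pi_1g)-\cE(f_\infty)
\leq C_\varepsilon\|\Pi_1g-f_\infty\|^{2-\varepsilon}.
\end{gather*}
\end{Ass}

\begin{Ass}[hypocoercivity]\label{a8}
Let $\cD(g)=-\cE'_g\cdot(\cC g-Bg)$. For each $\varepsilon\in(0,1)$ there is
$K_\varepsilon>0$ such that, for $g\in X$ and $1\leq k<J$,
\begin{gather*}
\cD(g)\geq K_\varepsilon\bigl[\cE(g)-\cE(\Pi_1g)\bigr]^{1+\varepsilon},\\
\cD(g)+\sum_{j\leq k}\bigl\|(\Id-\Pi_j)'_{\Pi_jg}\cdot(B\Pi_jg)\bigr\|^2
\geq K_\varepsilon\|\Pi_kg-\Pi_{k+1}g\|^{2+\varepsilon}.
\end{gather*}
\end{Ass}

By \emph{the data} we mean $J$ and the constants and indices in these
assumptions. Put
\[ H(t)=\cE(f(t))-\cE(f_\infty). \]

\begin{Thm}[Villani's Main Theorem]\label{main}
Under Assumptions~\ref{a1} to~\ref{a8}, for each $\beta>0$ one has
\[ H(t)\leq C_\beta\,t^{-\beta}\qquad(t>0), \]
where $C_\beta$ depends only on $\beta$, the data and an upper bound for $H(0)$.
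Moreover, $\|f(t)-f_\infty\|_s=O(t^{-\infty})$ for each $s\geq0$.
\end{Thm}

\begin{Rk}
In~\cite{V} it is also assumed that $X^0$ is a Hilbert space, that
$\Pi_jf_\infty=f_\infty$, and that $\cC$ by itself dissipates $\cE$. We shall
not use these conditions.
\end{Rk}

\subsection{Method of proof}

Let $r_j=f-\Pi_jf$. Suppose for a moment that $\cD(f)=0$ on an interval of time.
Then $r_1=0$ there, so its time derivative $\dot r_1$ vanishes too. But when
$f=\Pi_1f$, this derivative is, up to sign, the vector appearing in
Assumption~\ref{a8}. Hence $r_2=0$, and so on until $r_J=f-f_\infty=0$. This is
the familiar reasoning behind LaSalle's invariance principle~\cite{LaS}.

We shall repeat it with ``small'' in place of ``zero''. The step from $r_j$ to
$\dot r_j$ uses the idea of Landau's inequality~\cite{Lan} and of
Barb\u{a}lat's lemma~\cite{Bar}: a small function has a small derivative, as
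long as that derivative has a modulus of continuity.

\section{Proof of the Main Theorem}

We first estimate the entropy lost in one unit of time.

\begin{Thm}\label{drop}
Under Assumptions~\ref{a1} to~\ref{a8}, for each $\gamma>0$ there is
$\delta_*>0$, depending only on $\gamma$ and the data, such that
\[ H(t)-H(t+1)\geq\min\bigl(\delta_*,H(t)^\gamma\bigr)\,H(t)\qquad(t\geq0). \]
\end{Thm}

In the proof, constants depend only on $\gamma$, the data and the indices
displayed. For nonnegative quantities we write
\[ a\ale b\quad\text{if}\quad a\leq C_\theta\,b^\theta\ \text{ for every
$\theta<1$ close enough to $1$.} \]
Such inequalities can be chained and added. If $a$ is bounded, then $a\ale a$.

\begin{proof}[Proof of Theorem~\ref{drop}]
\textbf{Step 1: What the assumptions say along the solution.}
If $g,h$ range over a set which is bounded in every $X^s$, interpolation between
$X^0$ and $X^{s/(1-\theta)}$ gives
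\begin{equation}\label{interp}
\|g-h\|_s\ale\|g-h\|.
\end{equation}
For $g\in Y$ let
\[ F(g)=\cC g-Bg,\qquad G_j(g)=(\Id-\Pi_j)'_g\cdot F(g). \]
These maps are bounded. As $Y$ is convex, $F$ is Lipschitz from
$(Y,\|\cdot\|_{s_0})$ to $X^0$ for some $s_0$. Using \eqref{interp} on $F(Y)$
and then on $Y$, we get for every $s$
\begin{equation}\label{F}
\|F(g)-F(h)\|_s\ale\|F(g)-F(h)\|\ale\|g-h\|\qquad(g,h\in Y).
\end{equation}
The bounds on $\Pi_j'$ and $\Pi_j''$ then give, with $s$ large enough,
\begin{equation}\label{G}
\|G_j(g)-G_j(h)\|\leq C\|F(g)-F(h)\|_s+C\|g-h\|_s\|F(h)\|_s\ale\|g-h\|.
\end{equation}

Now consider the functions of time
\[ r_j=f-\Pi_jf,\qquad d=\sqrt{\cD(f)},\qquad
b_j=\bigl\|(\Id-\Pi_j)'_{\Pi_jf}\cdot(B\Pi_jf)\bigr\|. \]
By Assumptions~\ref{a7} and~\ref{a8}, $H\geq0$ and $\dot H=-d^2\leq0$. The same
assumptions, with $H$ split as
$[\cE(f)-\cE(\Pi_1f)]+[\cE(\Pi_1f)-\cE(f_\infty)]$, give
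\begin{gather}
\|r_1\|\ale d,\qquad\|r_{k+1}-r_k\|\ale d+b_1+\dots+b_k,\label{chain}\\
\|f-f_\infty\|\ale\sqrt H\ale d+\|r_J-r_1\|.\label{H}
\end{gather}
The chain rule gives $\dot r_j=G_j(f)$, while $b_j=\|G_j(\Pi_jf)\|$ because
$\cC\Pi_jf=0$. So by~\eqref{G},
\begin{equation}\label{b}
b_j\ale\|r_j\|+\|\dot r_j\|.
\end{equation}
Finally, $\|\dot f\|=\|F(f)-F(f_\infty)\|\ale\sqrt H$ by \eqref{F}
and~\eqref{H}. Using \eqref{G} once more,
\begin{equation}\label{mod}
\|\dot r_j(\tau)-\dot r_j(\sigma)\|\ale\|f(\tau)-f(\sigma)\|
\ale|\tau-\sigma|\sqrt{H(t)}\qquad(t<\tau,\sigma<t+1).
\end{equation}
\medskip

\noindent\textbf{Step 2: Propagation of smallness.}
Consider the pairs $(t,\delta)$ such that, with $E=H(t)$,
\begin{equation}\label{slow}
0<\delta\leq\min(1/2,E^\gamma),\qquad H(t)-H(t+1)\leq\delta E.
\end{equation}
Let $I=(t,t+1)$. Call a nonnegative function $\varphi$ \emph{small} if there are
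constants $C,\alpha>0$ such that, for all these pairs,
\[ \int_I\varphi\leq C\sqrt E\,\delta^\alpha. \]
A sum of small functions is small. By Cauchy--Schwarz $d$ is small, since
$\int_Id^2\leq\delta E$. We claim two further rules.
\smallskip

(a) \emph{If $\varphi$ is small and $\psi\ale\varphi$, then $\psi$ is small.}
Indeed, Jensen's inequality and $E\geq\delta^{1/\gamma}$ give
\[ \int_I\psi\leq C_\theta\bigl(\sqrt E\,\delta^\alpha\bigr)^\theta
\leq C_\theta\sqrt E\;\delta^{\alpha\theta-(1-\theta)/(2\gamma)}, \]
and the last exponent is positive when $\theta$ is close to $1$.
\smallskip

(b) \emph{If $\|r_j\|$ is small, then $\|\dot r_j\|$ is small.}
Let $\int_I\|r_j\|\leq C\sqrt E\,\delta^\alpha$ and put
$\eta=\delta^{\alpha/2}/2\leq1/2$. Compare $\dot r_j(\tau)$ with its average
between $\tau$ and $\tau\pm\eta$, taking the sign $+$ on the first half of $I$
and $-$ on the second. By~\eqref{mod},
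\[ \|\dot r_j(\tau)\|\leq\frac{\|r_j(\tau)\|+\|r_j(\tau\pm\eta)\|}{\eta}+\omega,
\qquad\text{with }\ \omega\ale\eta\sqrt E. \]
The fraction is small, as its integral over $I$ is at most
$3\eta^{-1}\int_I\|r_j\|\leq6C\sqrt E\,\delta^{\alpha/2}$. The constant function
$\eta\sqrt E$ is small, so $\omega$ is small by (a). This proves (b).
\smallskip

By \eqref{chain} and (a), $\|r_1\|$ is small. If $\|r_1\|,\dots,\|r_k\|$ are
small, with $k<J$, then so are $b_1,\dots,b_k$, by (b), \eqref{b} and (a). Hence
so is $\|r_{k+1}\|$, by \eqref{chain} and (a). Thus all the $\|r_j\|$ are small,
and by \eqref{H} and (a), $\sqrt H$ is small.
\medskip

\noindent\textbf{Step 3: Conclusion.}
Under \eqref{slow} we have $H\geq E/2>0$ on $I$, so
\[ \sqrt{E/2}\leq\int_I\sqrt H\leq C\sqrt E\,\delta^\alpha. \]
Fix $\delta_*\in(0,1/2]$ with $C\delta_*^\alpha<1/\sqrt2$. Then \eqref{slow}
never holds with $\delta\leq\delta_*$. If $H(t)>0$, the choice
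$\delta=\min(\delta_*,H(t)^\gamma)$ satisfies the first condition
in~\eqref{slow}, so it violates the second. This is the desired inequality. If
$H(t)=0$ there is nothing to prove.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\overline E>0$ be an upper bound for $H(0)$, and set $\gamma=1/\beta$,
$K=\min(1,\delta_*\overline E^{-\gamma})$. Theorem~\ref{drop} gives
$H(n)-H(n+1)\geq KH(n)^{1+\gamma}$. As long as $H(n+1)>0$, the convexity of
$x\mapsto x^{-\gamma}$ yields
\[ H(n+1)^{-\gamma}-H(n)^{-\gamma}\geq
\gamma H(n)^{-1-\gamma}\bigl[H(n)-H(n+1)\bigr]\geq\gamma K. \]
So $H(n)\leq(\gamma Kn)^{-\beta}$ for all integers $n\geq1$. Since $H$ is
nonincreasing and at most $\overline E$, the first assertion follows. The second
follows from $\|f-f_\infty\|_s\ale\sqrt H$, a consequence of \eqref{interp}
and~\eqref{H}.
\end{proof}

\part{$L=A^*A+B$}

\section{The commutator theorem}

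\subsection{Notation}

Let $\cH$ be a real or complex Hilbert space, $A=(A_1,\dots,A_m)$ an array of
operators on $\cH$, and $B$ an antisymmetric operator. Set
$L=\sum_iA_i^*A_i+B$ and $\cK=\ker L$. Below, $C_k$ and $R_k$ are also arrays of
$m$ operators, and $Z_k$ acts on $\cH^m$.

Operators act on arrays entry by entry, and arrays carry the Hilbert sum norm.
Thus $C_kAh=(C_{k,l}A_ih)_{l,i}$ and $AC_kh=(A_iC_{k,l}h)_{l,i}$. The index of
$A^*$ is summed, so that $[C_k,A^*]y=(\sum_i[C_{k,l},A_i^*]y_i)_l$. We write
$S\preccurlyeq T_1,\dots,T_p$ if $\|Sh\|\leq c\sum_j\|T_jh\|$ for some
constant~$c$.

As in~\cite{V}, questions of domain are settled by a standing convention. All
computations take place in a dense topological vector space $\cS\subset\cH$,
containing $\cK$, on which the operators act continuously. The orbits $e^{-tL}h$
issued from $\cS$ are $C^1$ curves in $\cS$. (Subsection~\ref{static} shows that
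this last condition is needed only to pass from coercivity to decay.) The space
$\cH^1$ is the completion of $\cS$ for the norm
\[ \|h\|_{\cH^1}^2=\|h\|^2+\sum_{k=0}^N\|C_kh\|^2. \]

\subsection{Assumptions and result}

\begin{Thm}[{\cite[Theorem~24]{V}}]\label{lin}
Suppose that
\[ C_0=A,\qquad[C_k,B]=Z_{k+1}C_{k+1}+R_{k+1}\quad(0\leq k\leq N),\qquad
C_{N+1}=0, \]
and that for $0\leq k\leq N$,
\begin{enumerate}
\item[(i)] $[A,C_k]\preccurlyeq\{C_j\}_{j\leq k},\ \{C_jA\}_{j<k}$;
\item[(ii)] $[C_k,A^*]\preccurlyeq\Id,\ \{C_j\}_{j\leq k}$;
\item[(iii)] $R_{k+1}\preccurlyeq\{C_j\}_{j\leq k},\ \{C_jA\}_{j\leq k}$;
\item[(iv)] $z_-\Id\leq Z_{k+1}\leq z_+\Id$, with constants $z_\pm>0$.
\end{enumerate}
Then $\cH^1$ has an equivalent scalar product $\iip\cdot\cdot$ such that, for
some $K>0$,
\begin{equation}\label{diss}
\Re\iip h{Lh}\geq K\sum_{k=0}^N\|C_kh\|^2.
\end{equation}
If moreover $\sum_k\|C_kh\|^2\geq\kappa\|h\|^2$ on $\cK^\perp$, with $\kappa>0$,
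then there are $\lambda,C>0$ such that, on $\cH^1/\cK\simeq\cH^1\cap\cK^\perp$,
\begin{equation}\label{decay}
\Re\iip h{Lh}\geq\lambda\iip hh,\qquad
\|e^{-tL}h\|_{\cH^1}\leq Ce^{-\lambda t}\|h\|_{\cH^1}.
\end{equation}
All constants can be computed from $N$ and the bounds in \textup{(i)--(iv)},
together with $\kappa$ in the case of~\eqref{decay}.
\end{Thm}

\begin{Rk}
In~\cite{V}, condition (iii) is printed for $R_0,\dots,R_N$. The remainders
defined there, and bounded in the proof, are $R_1,\dots,R_{N+1}$, as above.
\end{Rk}

\section{Proof of the commutator theorem}

Throughout this section, $c$ denotes constants depending only on $N$ and the
bounds in (i)--(iv).

\subsection{One inequality for all the error terms}

Let $M=2N+1$, and arrange the operators in a single chain:
\[ (D_0,D_1,\dots,D_M)=(C_0,\,C_0A,\,C_1,\,C_1A,\,\dots,\,C_N,\,C_NA),\qquad
|h|_n^2=\sum_{i\leq n}\|D_ih\|^2. \]
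Define quadratic forms $q_0,\dots,q_M$ by
\[ q_0(h)=\tfrac12\|h\|^2,\qquad q_{2k+1}(h)=\tfrac12\|C_kh\|^2,\qquad
q_{2k+2}(h)=z_-^{-1}\,\Re\ip{C_kh}{C_{k+1}h}. \]
Let $p_n(h)=(q_n)'_h\cdot Lh$ be the rate at which $q_n$ decreases along the
semigroup. The antisymmetry of $B$ gives $p_0(h)=\|D_0h\|^2$.

\begin{Lem}\label{link}
For $1\leq n\leq M$ one has $p_n(h)\geq\|D_nh\|^2-c\,|h|_{n-1}|h|_M$.
\end{Lem}

\begin{proof}
With $T_k=R_{k+1}+[C_k,A^*]A$, we have
\[ C_kL=BC_k+A^*C_kA+Z_{k+1}C_{k+1}+T_k. \]
Assumptions (i)--(iii) give
\[ \|[A,C_k]h\|\leq c|h|_{2k},\qquad\|AC_kh\|+\|T_kh\|\leq c|h|_{2k+1}. \]
In $p_n$ the terms containing $B$ cancel by antisymmetry, leaving
\begin{align*}
p_{2k+1}(h)={}&\|C_kAh\|^2+\Re\ip{[A,C_k]h}{C_kAh}
+\Re\ip{C_kh}{(Z_{k+1}C_{k+1}+T_k)h},\\[1mm]
z_-\,p_{2k+2}(h)={}&\ip{Z_{k+1}C_{k+1}h}{C_{k+1}h}+\Re\ip{T_kh}{C_{k+1}h}
+\Re\ip{C_kAh}{AC_{k+1}h}\\
&+\Re\ip{AC_kh}{C_{k+1}Ah}+\Re\ip{C_kh}{(Z_{k+2}C_{k+2}+T_{k+1})h}.
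\end{align*}
In both cases the first term contributes at least $\|D_nh\|^2$ to $p_n(h)$. In
every other term, the left factor has norm at most $c|h|_{n-1}$ and the right
factor has norm at most $c|h|_M$.
\end{proof}

\subsection{Proof of Theorem~\ref{lin}}

\noindent\textbf{Step 1: The total dissipation is finite.}
Fix $T>0$ and $h\in\cS\setminus\{0\}$. Let $u(t)=e^{-tL}h$, and define
$0<x_0\leq\dots\leq x_M$ by
\[ x_n^2=\|h\|_{\cH^1}^2+\int_0^T|u(t)|_n^2\,dt
+\sum_{2k+1\leq n}\|C_ku(T)\|^2. \]
Since $\int_0^T\|D_0u\|^2\leq q_0(h)$, we have $x_0^2\leq2\|h\|_{\cH^1}^2$. For
$n\geq1$, integrate Lemma~\ref{link} along $u$. By Cauchy--Schwarz and the bound
$q_n(h)\leq c\|h\|_{\cH^1}^2\leq c\,x_{n-1}x_M$, we obtain
\[ q_n(u(T))+\int_0^T\|D_nu\|^2\,dt\leq c\,x_{n-1}x_M. \]
For odd $n$, the left-hand side is at least $(x_n^2-x_{n-1}^2)/2$. For even $n$,
it equals $x_n^2-x_{n-1}^2+q_n(u(T))$, and
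$|q_n(u(T))|\leq z_-^{-1}x_{n-1}x_M$. So there is a constant $\Gamma\geq1$,
independent of $T$ and $h$, such that
\[ x_n^2\leq\Gamma\,x_{n-1}\,x_M\qquad(1\leq n\leq M). \]
The ratios $\rho_n=x_n/(\Gamma x_M)$ satisfy $\rho_n^2\leq\rho_{n-1}$ and
$\rho_M=1/\Gamma$. Hence $\rho_0\geq\Gamma^{-2^M}$, and
$x_M\leq\Gamma^{2^M}x_0$. Letting $T\to\infty$,
\begin{equation}\label{total}
\int_0^\infty|e^{-tL}h|_M^2\,dt\leq2\,\Gamma^{2^{M+1}}\|h\|_{\cH^1}^2.
\end{equation}
\medskip

\noindent\textbf{Step 2: The scalar product.}
Following the classical construction of Lyapunov (see Datko~\cite{Dat} for
semigroups), set
\[ \iip hh=\|h\|_{\cH^1}^2+2a\int_0^\infty|e^{-tL}h|_M^2\,dt,\qquad
a=1+(N+1)c, \]
with the constant $c$ of Lemma~\ref{link}. By~\eqref{total}, this defines an
equivalent scalar product on $\cH^1$. Differentiating along the semigroup at
$t=0$, we get
\[ \Re\iip h{Lh}=p_0(h)+\sum_{k=0}^Np_{2k+1}(h)+a|h|_M^2\geq|h|_M^2, \]
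which implies~\eqref{diss}.
\medskip

\noindent\textbf{Step 3: Exponential decay.}
Let $g\in\cK$. Then $\|Ag\|^2=p_0(g)=0$, so $Ag=Bg=0$. If
$C_0g=\dots=C_kg=0$, then $R_{k+1}g=0$ by (iii). It follows that
$Z_{k+1}C_{k+1}g=[C_k,B]g=0$, and $C_{k+1}g=0$ by (iv). So every $D_n$ vanishes
on $\cK$, and orthogonality to $\cK$ has the same meaning for all our scalar
products. It is preserved by the semigroup, since
$\ip{Lh}g=\ip{Ah}{Ag}-\ip h{Bg}=0$.

On $\cK^\perp$, the coercivity assumption gives
$\iip hh\leq c(1+\kappa^{-1})\sum_k\|C_kh\|^2$. With~\eqref{diss}, this is the
first inequality in~\eqref{decay}. The second follows by Gronwall's lemma, the
equivalence of the norms, and density. \qed

\subsection{A variant without the semigroup}\label{static}

Lemma~\ref{link} also yields a scalar product of the algebraic form used
in~\cite{V}, with no assumption on $e^{-tL}$. With $c$ as in that lemma, put
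\[ \varepsilon=\min\Bigl(1,\frac1{2Mc},\frac{z_-}4\Bigr),\qquad w_M=1,\qquad
w_{n-1}=\Bigl(\frac{w_n}\varepsilon\Bigr)^2,\qquad
\iip hh=2\sum_{n=0}^Mw_nq_n(h). \]
(A similar recursion serves in~\cite{V} for the nonlinear theorem.) Then
$w_0\geq\dots\geq w_M=1$ and $w_n=\varepsilon\sqrt{w_{n-1}}$. Young's inequality
gives $w_{2k+2}|q_{2k+2}|\leq\frac14(w_{2k+1}q_{2k+1}+q_{2k+3})$, so this form is
equivalent to $\|h\|_{\cH^1}^2$. With $P^2=\sum_nw_n\|D_nh\|^2$, we have
$w_n|h|_{n-1}\leq\varepsilon P$ and $|h|_M\leq P$. Therefore
\[ \Re\iip h{Lh}=\sum_nw_np_n(h)\geq(1-Mc\,\varepsilon)P^2\geq\tfrac12|h|_M^2. \]
This proves \eqref{diss} again, and Step~3 applies unchanged.

\section{Further comments}

Both proofs lose a fixed power at each link of the chain. This affects only the
constants, but it affects them badly when $J$ or $N$ is large,
as~\eqref{total} shows. For a specific operator, a corrected norm with optimized
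coefficients should give better numerical rates.

The second part of~\cite{V} contains a separate statement on operators $S+B$
(Section~11), adapted from work of Mouhot and Neumann. We have left it aside
because, in the arXiv version, it needs an additional hypothesis on $[C,B]$. On
$L^2(\R)$, the operators $S=\Id$, $B=-2x\partial_x-1$, $A=\partial_x$ and
$C=[A,B]=-2\partial_x$ satisfy all its assumptions. Yet
$e^{-t(S+B)}h=h(e^{2t}\,\cdot)$, whose derivative has norm $e^t\|h'\|$. The
applications given there have $[C,B]=0$ and are not affected.

\end{document}
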